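\documentclass[reqno,letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\U{\mathbb U}
\def\M{\mathbb M}
\def\GL{\mathbb{GL}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathbf{B}_{s,t}^N}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

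\title{A Short Proof of the Large-$N$ Limit of the\\ Segal--Bargmann Transform on $\U_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Driver, Hall, and Kemp proved that the two-parameter Segal--Bargmann transform on the unitary group $\U_N$, applied to a Laurent polynomial in the matrix variable, is asymptotic to a unique Laurent polynomial, with squared $L^2$ error $O(1/N^2)$, and that the same holds for the inverse transform. We give a short proof of this theorem. It rests on a closed formula for the heat operator applied to $U^k$, valid for every $N$ and every real time, which we verify by differentiating a ratio of two determinants. The formula and a variance bound on $\U_N$ replace the calculus of trace polynomials and all large-$N$ analysis on $\GL_N$. Lagrange inversion then gives the generating function that identifies the limit, when the two parameters agree, with Biane's free Hall transform.
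\end{abstract}

\tableofcontents

\section{Introduction}

The classical transform of Segal \cite{Segal} and Bargmann \cite{Bargmann} runs the heat flow on a function on $\R^N$ and extends the result holomorphically to $\C^N$. With suitable Gaussian measures on the two spaces, it is unitary. Hall \cite{Hall1994} showed that the same construction works on a connected compact Lie group, with heat kernel measures in place of Gaussians, and Driver and Hall \cite{DH} added a second time parameter.

For the unitary groups, the transform has a limit as the dimension grows. This is the main theorem of Driver, Hall, and Kemp \cite{DHK}. Here we prove it by computing the finite-dimensional transform exactly.

\subsection{Main Definitions and Theorems}

Write $\M_N$ for the complex $N\times N$ matrices, $\GL_N$ and $\U_N$ for the invertible and the unitary ones, and $\uu_N$ for the skew-Hermitian ones.

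\begin{notation}
Let $\Tr$ be the trace on $\M_N$, let $\tr=\frac1N\Tr$, and set $\|Z\|_{\M_N}^2=\tr(ZZ^\ast)$. Fix a basis $\beta_N$ of $\uu_N$ that is orthonormal for $\langle X,Y\rangle=N\Tr(Y^\ast X)$. For $\xi\in\M_N$, put $(\del_\xi\phi)(Z)=\frac{d}{dr}\big|_{r=0}\phi(Ze^{r\xi})$. For a Laurent polynomial $f\in\C[u,u^{-1}]$, let $f_N$ be the $\M_N$-valued function $Z\mapsto f(Z)$. The coefficient of $z^k$ in a power series $F$ is written $[z^k]F$.
\end{notation}

Throughout, $s>t/2>0$ are fixed, and constants in $O(\cdot)$ may depend on everything except $N$ and the matrix variable. Set
\[
\Delta=\sum_{X\in\beta_N}\del_X^2,\qquad
A_{s,t}^N=\Big(s-\frac t2\Big)\sum_{X\in\beta_N}\del_X^2+\frac t2\sum_{X\in\beta_N}\del_{iX}^2 .
\]
The Laplacian $\Delta$ on $\U_N$ is bi-invariant, so it commutes with $\del_X$ for each $X\in\uu_N$. The {\bf heat kernel measures} $\rho_s^N$ on $\U_N$ and $\mu_{s,t}^N$ on $\GL_N$ are the probability measures determined by
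\[
\int_{\U_N}\phi\,d\rho_s^N=\big(e^{\frac s2\Delta}\phi\big)(I),\qquad
\int_{\GL_N}\phi\,d\mu_{s,t}^N=\big(e^{\frac12A_{s,t}^N}\phi\big)(I)
\]
for continuous $\phi$ of compact support. We write $\E$ for the integral against $\rho_s^N$. If $m$ is either measure and $F$ is $\M_N$-valued, then $\|F\|_{L^2(m)}^2=\int\|F\|_{\M_N}^2\,dm$.

\begin{definition}
For $F\in L^2(\U_N,\rho_s^N;\M_N)$, the {\bf (boosted) Segal--Bargmann transform} $\BB F$ is the holomorphic extension to $\GL_N$ of $e^{\frac t2\Delta}F$, the heat operator being applied to each entry.
\end{definition}

By \cite{DH}, $\BB$ is a unitary map onto the holomorphic functions in $L^2(\GL_N,\mu_{s,t}^N;\M_N)$. We need only an elementary case of this fact. Call a function on $\GL_N$ {\bf regular} if it is a polynomial in the entries of $Z$ and $Z^{-1}$. Such a function is holomorphic, and we identify it with its restriction to $\U_N$. The regular functions of degree at most $d$ form a finite-dimensional space that every $\del_X$ preserves, so $e^{\frac\tau2\Delta}$ is defined on them for all $\tau\in\R$. For $F$ with regular entries,
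\begin{equation}\label{e.isometry}
(\BB)^{-1}F=e^{-\frac t2\Delta}F
\qquad\text{and}\qquad
\|F\|_{L^2(\mu_{s,t}^N)}=\|e^{-\frac t2\Delta}F\|_{L^2(\rho_s^N)}.
\end{equation}
The first identity is immediate from the definition. The short proof of the second is recalled in Appendix \ref{s.appendix}.

The main theorem is the following; it combines \cite[Theorems 1.11 and 1.13]{DHK}.

\begin{theorem}[Driver--Hall--Kemp]\label{t.main}
Let $s>t/2>0$ and $f\in\C[u,u^{-1}]$. There is exactly one $g\in\C[u,u^{-1}]$ with
\begin{equation}\label{e.main1}
\|\BB f_N-g_N\|_{L^2(\mu_{s,t}^N)}^2=O\Big(\frac1{N^2}\Big),
\end{equation}
and exactly one $h\in\C[u,u^{-1}]$ with
\begin{equation}\label{e.main2}
\|(\BB)^{-1}f_N-h_N\|_{L^2(\rho_s^N)}^2=O\Big(\frac1{N^2}\Big).
\end{equation}
The maps $\GG_{s,t}\colon f\mapsto g$ and $\HH_{s,t}\colon f\mapsto h$ are linear and inverse to each other.
\end{theorem}

\noindent Sections \ref{s.heat} and \ref{s.limit} contain the proof, which is completed on page \pageref{proof.main}. The map $\GG_{s,t}$ is called the {\bf free unitary Segal--Bargmann transform}. Our argument also recovers its description in \cite[Theorem 1.17]{DHK}.

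\begin{theorem}[Driver--Hall--Kemp]\label{t.gen}
Let $p_k=\HH_{s,t}(u^k)$. For $u$ in any bounded subset of $\C$ and all sufficiently small $w$,
\begin{equation}\label{e.gen}
\sum_{k\ge1}p_k(u)\Big(we^{\frac{s-t}2\frac{1+w}{1-w}}\Big)^k=\Big(1-uwe^{\frac s2\frac{1+w}{1-w}}\Big)^{-1}-1 .
\end{equation}
\end{theorem}

\noindent See page \pageref{proof.gen} for the proof.

\subsection{An Exact Formula for the Heat Operator}

Both theorems come from one identity. For $U\in\U_N$, $\theta\in\R$, and $|z|<e^{-|\theta|}$, define a scalar $D$ and a matrix $K$ by
\begin{equation}\label{e.DK}
D=e^{N\theta}\,\frac{\det(I-e^{-\theta}zU)}{\det(I-e^{\theta}zU)},\qquad
K=zU\,(I-e^{\theta}zU)^{-1}(I-e^{-\theta}zU)^{-1}.
\end{equation}

\begin{theorem}\label{t.exact}
For all $N\ge1$, $k\ge1$, and $\tau\in\R$,
\begin{equation}\label{e.exact}
e^{\frac\tau2\Delta}U^k=\frac1k\,[z^k]\,(DK),\qquad\text{where }\ \theta=-\frac{k\tau}{2N}.
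\end{equation}
\end{theorem}

\noindent We prove this on page \pageref{proof.exact}. To read off the coefficient, diagonalize $U$ and expand:
\begin{equation}\label{e.series}
D=\exp\Big(N\theta+\sum_{m\ge1}\frac{2N\sinh m\theta}{m}\,\tr(U^m)\,z^m\Big),\qquad
K=\sum_{j\ge1}\frac{\sinh j\theta}{\sinh\theta}\,U^jz^j,
\end{equation}
where the last quotient means $j$ when $\theta=0$.

\begin{example}
For $k=2$ and $\tau=t$ we have $\theta=-t/N$, and (\ref{e.exact}) becomes
\[
e^{\frac t2\Delta}U^2=e^{-t}\big(\cosh(t/N)\,U^2-N\sinh(t/N)\,U\tr U\big),
\]
in agreement with \cite[Example 3.5]{DHK}.
\end{example}

We use (\ref{e.exact}) twice. At $\tau=s$ and $U=I$ it gives the means of the traces $\tr(U^k)$, together with a decay estimate that implies uniqueness in Theorem \ref{t.main}. At $\tau=-t$ it gives $(\BB)^{-1}U^k$, and replacing the traces by their limiting means proves (\ref{e.main2}). The resulting operator $\HH_{s,t}$ is triangular and invertible, so (\ref{e.main1}) follows from (\ref{e.main2}) by the isometry (\ref{e.isometry}).

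\subsection{History and Discussion}

Biane \cite{BianeSB} constructed the free Hall transform by free probability, and conjectured that it is the limit of $\mathbf B_{t,t}^N$. The conjecture was proved independently by C\'ebron \cite{Cebron} and, with two parameters, by Driver, Hall, and Kemp \cite{DHK}. Hall \cite{HallSurvey} gives an exposition of the latter proof, and Chan \cite{Chan} extends it to the other classical groups and to complex time. Building on the limit theorem, Ho \cite{Ho} found an integral kernel for $\GG_{s,t}$.

The proofs in \cite{Cebron,Chan,DHK} are perturbative. They lift the Laplacian to an algebra of formal trace polynomials, isolate a leading part that satisfies a product rule, and compare exponentials. They also carry out this analysis on $\GL_N$, where traces of words in $Z^{\pm1}$ and $(Z^\ast)^{\pm1}$ are needed. In \cite{DHK}, uniqueness is deduced from Biane's description of the limiting spectral measure, and Theorem \ref{t.gen} from recursions, growth bounds, and three partial differential equations. None of these steps is needed here, and we assume no earlier large-$N$ result. The perturbative method does yield more than the theorems above, notably the convergence of mixed moments of $Z$ and $Z^\ast$ under $\mu_{s,t}^N$, which we do not address.

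Our ingredients have the following precedents. The trace of (\ref{e.exact}) reads
\[
e^{\frac\tau2\Delta}\Tr(U^k)=\frac{[z^k]D}{2\sinh\theta}.
\]
On products of traces, $\Delta$ acts by cutting and joining cycles \cite{Rains,Levy}. In that language this scalar identity is the formula of Goulden, Jackson, and Vakil \cite[Theorem 3.1]{GJV} for one-part double Hurwitz numbers, obtained there by character theory. Related contour integrals occur for torus knots \cite{BEM}. At $U=I$ one recovers the known finite-$N$ moments of $\rho_\tau^N$; see \cite{BianeBM}, and see \cite{FKLZ} for the earlier work of Onofri and Andrews. The residue form (\ref{e.nu}) of the limit moments is the starting point of \cite{DemniHmidi}. Lemma \ref{l.magic} is standard \cite{Sengupta,DHK}. The variance bound in Lemma \ref{l.conc} is the Bakry--\'Emery semigroup argument \cite[Section 4.7]{BGL}; finer results on the fluctuations are in \cite{LevyMaida}. What we add is the matrix-valued form (\ref{e.exact}), its direct verification, and the short route from it to Theorems \ref{t.main} and \ref{t.gen}.

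\section{The Laplacian and Heat Operator on Powers}\label{s.heat}

In this section we prove Theorem \ref{t.exact} and let $N\to\infty$ in it. All sums over $X$ run over $\beta_N$.

\subsection{Magic Formulas and Derivative Formulas}

\begin{lemma}\label{l.magic}
For $P,Q\in\M_N$,
\[
\sum_X\Tr(PX)\Tr(QX)=-\frac1N\Tr(PQ),\qquad
\sum_X\Tr(PXQX)=-\frac1N\Tr(P)\Tr(Q).
\]
\end{lemma}

\begin{proof}
The set $\beta_N$ is also an orthonormal basis of the complex space $\M_N$. Since $X_{cd}=-\overline{X_{dc}}$, Parseval's identity for two matrix units gives $\sum_XX_{ab}X_{cd}=-\frac1N\delta_{ad}\delta_{bc}$. Multiply by $P_{ba}Q_{dc}$, respectively by $P_{da}Q_{bc}$, and sum over the indices.
\end{proof}

\begin{lemma}\label{l.deriv}
Let $R_\pm=(I-e^{\pm\theta}zU)^{-1}$ and $\sigma=2\sinh\theta$. For $X\in\uu_N$,
\begin{gather}
\del_XD=\sigma D\Tr(KX),\qquad z\del_zD=\sigma D\Tr K,\qquad \del_\theta D=D\Tr(R_++R_--I),\label{e.dD}\\
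\del_XK=(R_+-I)XK+KXR_-,\qquad \del_\theta K=\sigma K^2.\label{e.dK}
\end{gather}
\end{lemma}

\begin{proof}
We have $e^{\pm\theta}zUR_\pm=R_\pm-I$ and $R_+-R_-=\sigma K$. With these, (\ref{e.dD}) follows from $\del_XU=UX$ and Jacobi's formula $d\det M=\det M\cdot\Tr(M^{-1}dM)$. Next, $\del_XR_\pm=(R_\pm-I)XR_\pm$, so the product rule for $K=R_+(zU)R_-$ gives
\[
\del_XK=(R_+-I)XK+R_+zUXR_-+R_+zU(R_--I)XR_-=(R_+-I)XK+KXR_-.
\]
The last formula follows from $K=zU\big(I-2\cosh(\theta)zU+z^2U^2\big)^{-1}$.
\end{proof}

\subsection{Proof of the Exact Formula}

\begin{proof}[Proof of Theorem \ref{t.exact}]\label{proof.exact}
By Lemmas \ref{l.magic} and \ref{l.deriv},
\begin{align*}
\Delta D&=\sigma D\sum_X\Big(\sigma\,[\Tr(KX)]^2+\Tr\big((R_+-I)XKX\big)+\Tr(KXR_-X)\Big)\\
&=-\frac\sigma N\,D\Big(\sigma\Tr(K^2)+\Tr(R_++R_--I)\Tr K\Big)
=-\frac\sigma N\,\del_\theta(D\Tr K).
\end{align*}
For $\theta\ne0$ we have $D\Tr K=z\del_z(D/\sigma)$, so $F=D/\sigma$ solves
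\begin{equation}\label{e.pde}
\Delta F=-\frac1N\,\del_\theta\,z\del_zF.
\end{equation}
Since $\del_X$ commutes with the operators on both sides, $\del_X(D/\sigma)=\Tr(DKX)$ is also a solution, for each $X\in\uu_N$. These $X$ span $\M_N$ over $\C$. Hence $DK$ solves (\ref{e.pde}), and by continuity it does so at $\theta=0$ too.

Let $\Phi_\theta=\frac1k[z^k](DK)$. Taking coefficients in (\ref{e.pde}) gives $\Delta\Phi_\theta=-\frac kN\del_\theta\Phi_\theta$, that is,
\[
\frac{d}{d\tau}\Phi_{-k\tau/2N}=\frac12\Delta\Phi_{-k\tau/2N}.
\]
By (\ref{e.series}), $\Phi_0=U^k$, and the entries of $\Phi_\theta$ are regular of degree at most $k$. So this is a linear ordinary differential equation in a finite-dimensional space, and its unique solution on $\R$ is $e^{\frac\tau2\Delta}U^k$.
\end{proof}

For $k\ge1$, $\tau\in\R$, and a sequence $\vv=(v_1,v_2,\ldots)$, define
\begin{equation}\label{e.P}
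P_k^\tau(u;\vv)=\frac1k[z^k]\left\{\exp\Big(-k\tau\Big(\frac12+\sum_{m\ge1}v_mz^m\Big)\Big)\frac{uz}{(1-uz)^2}\right\}.
\end{equation}
This is a polynomial in $u,v_1,\ldots,v_{k-1}$ with real coefficients. Its leading term in $u$ is $e^{-k\tau/2}u^k$.

\begin{corollary}\label{c.uniform}
For fixed $k\ge1$ and $\tau\in\R$, uniformly in $U\in\U_N$,
\[
\big\|e^{\frac\tau2\Delta}U^k-P_k^\tau\big(U;\tr(U),\tr(U^2),\ldots\big)\big\|_{\M_N}=O\Big(\frac1{N^2}\Big).
\]
\end{corollary}

\begin{proof}
Insert (\ref{e.series}) into (\ref{e.exact}). Only $m,j\le k$ contribute, and for $\theta=-k\tau/2N$,
\[
e^{N\theta}=e^{-k\tau/2},\qquad \frac{2N\sinh m\theta}m=-k\tau+O(N^{-2}),\qquad \frac{\sinh j\theta}{\sinh\theta}=j+O(N^{-2}).
\]
The coefficient of $z^k$ is a fixed polynomial in these numbers, in $U$, and in the traces $\tr(U^m)$. Since $\|U^j\|_{\M_N}=1$ and $|\tr(U^m)|\le1$, dropping the error terms changes it by $O(N^{-2})$, and what remains is (\ref{e.P}).
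\end{proof}

\section{Limit Theorems}\label{s.limit}

It remains to replace the traces in Corollary \ref{c.uniform} by constants, and to check that distinct Laurent polynomials stay distinct in the limit.

\subsection{Concentration of Traces}

For $k\ge1$, define the real numbers
\begin{equation}\label{e.nu}
\nu_k(s)=P_k^s(1;1,1,\ldots)=\frac1k[z^k]\left\{e^{-\frac{ks}2\frac{1+z}{1-z}}\frac z{(1-z)^2}\right\},
\end{equation}
and set $\nu_0(s)=1$ and $\nu_{-k}(s)=\nu_k(s)$. Corollary \ref{c.uniform} at $\tau=s$ and $U=I$, with complex conjugation for $k<0$, gives
\begin{equation}\label{e.mean}
\E\tr(U^k)=\nu_k(s)+O(N^{-2}),\qquad k\in\Z.
\end{equation}
In particular, $|\nu_k(s)|\le1$.

\begin{lemma}\label{l.conc}
For each $k\ge1$, \ $\E|\tr(U^k)-\nu_k(s)|^2=O(1/N^2)$.
\end{lemma}

\begin{proof}
Let $\phi(U)=\tr(U^k)$. Then $\del_X\phi=\frac kN\Tr(U^kX)$, whose conjugate is $-\frac kN\Tr(U^{-k}X)$. So Lemma \ref{l.magic} gives $\sum_X|\del_X\phi|^2=k^2/N^2$. For $r\ge0$, the operator $T_r=e^{\frac r2\Delta}$ commutes with $\del_X$ and is an average against a probability measure. By the product rule and Jensen's inequality, for $0\le r\le s$,
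\[
\frac d{dr}\,T_r\big(|T_{s-r}\phi|^2\big)=T_r\Big(\sum_X|T_{s-r}\del_X\phi|^2\Big)\le T_s\Big(\sum_X|\del_X\phi|^2\Big)=\frac{k^2}{N^2}.
\]
Integrating over $[0,s]$ and evaluating at $I$ yields $\E|\phi|^2-|\E\phi|^2\le sk^2/N^2$. Now apply (\ref{e.mean}).
\end{proof}

\subsection{Limit Norms}

\begin{lemma}\label{l.norm}
If $p\in\C[u,u^{-1}]$ and $\|p_N\|_{L^2(\rho_s^N)}\to0$ as $N\to\infty$, then $p=0$.
\end{lemma}

\begin{proof}
For $k\ge1$, the function $S(z)=e^{-\frac{ks}2\frac{1+z}{1-z}}$ is bounded by $1$ on the unit disk, and the expression in braces in (\ref{e.nu}) equals $-zS'(z)/(ks)$. Cauchy's estimate gives
\[
|\nu_k(s)|=\frac{|[z^k]S|}{ks}\le\frac1{ks}.
\]
Thus $(\nu_k(s))_{k\in\Z}$ is square summable, and there is an $L^2$ function $\omega$ on the unit circle with $\int u^k\omega=\nu_k(s)$ for all $k\in\Z$. It is nonzero because $\nu_0(s)=1$. For every $j\in\Z$, (\ref{e.mean}) and the Cauchy--Schwarz inequality give
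\[
\Big|\int u^jp\,\omega\Big|=\lim_{N\to\infty}\big|\E\tr\big(U^jp(U)\big)\big|\le\lim_{N\to\infty}\|p_N\|_{L^2(\rho_s^N)}=0 .
\]
Hence $p\,\omega=0$ almost everywhere. So $p$ has infinitely many zeros, and $p=0$.
\end{proof}

\subsection{Proof of the Main Limit Theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]\label{proof.main}
For $k\ge1$, let
\begin{equation}\label{e.pk}
p_k(u)=P_k^{-t}\big(u;\nu_1(s),\nu_2(s),\ldots\big).
\end{equation}
Define a linear operator $\HH$ on $\C[u,u^{-1}]$ by $\HH1=1$ and $\HH u^{\pm k}=p_k(u^{\pm1})$. Since $p_k$ is a polynomial with leading term $e^{kt/2}u^k$, this operator is triangular in the basis $1,u,u^{-1},u^2,u^{-2},\ldots$, with nonzero diagonal. It is therefore bijective.

Polynomials are Lipschitz on bounded sets, so Corollary \ref{c.uniform} at $\tau=-t$ gives
\[
\big\|e^{-\frac t2\Delta}U^k-p_k(U)\big\|_{\M_N}\le C\Big(\frac1{N^2}+\sum_{m=1}^{k-1}|\tr(U^m)-\nu_m(s)|\Big),\qquad U\in\U_N,
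\]
with $C$ independent of $N$ and $U$. By Lemma \ref{l.conc}, the right side is $O(1/N)$ in $L^2(\rho_s^N)$. Taking adjoints gives the same bound for $e^{-\frac t2\Delta}U^{-k}-p_k(U^{-1})$, because $\Delta$ is a real operator and $p_k$ has real coefficients. By linearity,
\begin{equation}\label{e.H}
\|(\BB)^{-1}q_N-[\HH q]_N\|_{L^2(\rho_s^N)}=O(1/N)\qquad\text{for every }q\in\C[u,u^{-1}].
\end{equation}

Now let $f,g,h$ be any Laurent polynomials. By (\ref{e.isometry}), (\ref{e.H}), and the triangle inequality,
\begin{align*}
\|\BB f_N-g_N\|_{L^2(\mu_{s,t}^N)}=\|f_N-(\BB)^{-1}g_N\|_{L^2(\rho_s^N)}&=\|[f-\HH g]_N\|_{L^2(\rho_s^N)}+O(1/N),\\
\|(\BB)^{-1}f_N-h_N\|_{L^2(\rho_s^N)}&=\|[\HH f-h]_N\|_{L^2(\rho_s^N)}+O(1/N).
\end{align*}
In view of Lemma \ref{l.norm}, (\ref{e.main1}) holds if and only if $\HH g=f$, and (\ref{e.main2}) holds if and only if $h=\HH f$. This proves the theorem, with $\HH_{s,t}=\HH$ and $\GG_{s,t}=\HH^{-1}$.
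\end{proof}

\section{The Free Unitary Segal--Bargmann Transform}\label{s.free}

The coefficients in (\ref{e.P}) are those of the Lagrange inversion theorem. That theorem says that if $F$ and $\varphi$ are holomorphic near $0$, with $F(0)=0$ and $\varphi(0)\ne0$, then the Taylor series of $F$ in the local coordinate $\zeta=z/\varphi(z)$ is
\begin{equation}\label{e.lagrange}
F=\sum_{k\ge1}\frac{\zeta^k}k\,[z^k]\big\{\varphi(z)^k\,zF'(z)\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.gen}]\label{proof.gen}
Let $\psi(z)=\sum_{m\ge1}\nu_m(s)z^m$. Apply (\ref{e.lagrange}) with $F(z)=\frac z{1-z}$ and $\varphi(z)=e^{-\frac s2\frac{1+z}{1-z}}$. Comparing with (\ref{e.nu}), and renaming the variable $w$, we get
\begin{equation}\label{e.psi}
\psi\Big(we^{\frac s2\frac{1+w}{1-w}}\Big)=\frac w{1-w}
\end{equation}
for small $w$. Apply (\ref{e.lagrange}) again, with $F(z)=\frac{uz}{1-uz}$ and $\varphi(z)=e^{t(\frac12+\psi(z))}$. Comparing with (\ref{e.P}) and (\ref{e.pk}), we get
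\[
\sum_{k\ge1}p_k(u)\Big(ze^{-t(\frac12+\psi(z))}\Big)^k=\frac{uz}{1-uz}
\]
for bounded $u$ and small $z$. Put $z=we^{\frac s2\frac{1+w}{1-w}}$. Then $\frac12+\psi(z)=\frac12\frac{1+w}{1-w}$ by (\ref{e.psi}), and (\ref{e.gen}) follows.
\end{proof}

\begin{remark}
When $s=t$, the left side of (\ref{e.gen}) is $\sum_kp_k(u)w^k$. The right side is then the generating function of the polynomials that Biane's free Hall transform sends to monomials; see \cite[Lemma 18]{BianeSB}, with the misprint corrected as in \cite[Section 5.5]{DHK}. For both transforms, negative powers are obtained by the substitution $u\mapsto u^{-1}$. Thus $\GG_{t,t}$ is the free Hall transform on Laurent polynomials.
\end{remark}

\appendix

\section{The Isometry on Regular Functions}\label{s.appendix}

For completeness we prove the norm identity in (\ref{e.isometry}), by the usual commutation argument; cf.\ \cite{DH,DHKcomplex}. Here $N$ is fixed, and it suffices to treat one matrix entry.

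Let $V$ be the span of the functions $\phi\overline\chi$ on $\GL_N$, with $\phi$ and $\chi$ regular of degree at most $d$. It is finite-dimensional, and right translation defines a representation $\pi$ of $\GL_N$ on it. The measure $\mu_{s,t}^N$ is the law at time $1$ of the diffusion $Z_r$ with generator $\frac12A_{s,t}^N$ started at $I$. By It\^o's formula, $\pi(Z_r)$ solves a linear stochastic differential equation with constant coefficients, so its mean is the exponential of $\frac r2A_{s,t}^N|_V$. Hence
\[
\int_{\GL_N}\Psi\,d\mu_{s,t}^N=\big(e^{\frac12A_{s,t}^N}\Psi\big)(I),\qquad\Psi\in V.
\]

Write $A_{s,t}^N=s\Delta-tL$, where $L=\frac12\sum_X(\del_X^2-\del_{iX}^2)$. Holomorphic functions satisfy $\del_{iX}\phi=i\del_X\phi$, so the cross terms in the product rule cancel, leaving
\[
L(\phi\overline\chi)=(\Delta\phi)\,\overline\chi+\phi\,\overline{\Delta\chi}.
\]
It follows that $e^{-\frac t2L}|\phi|^2=|e^{-\frac t2\Delta}\phi|^2$. It also follows that, on $V$, the operator $L$ commutes with each $\del_X$, $X\in\uu_N$, and therefore with $\Delta$. Since these vector fields are tangent to $\U_N$,
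\[
\int_{\GL_N}|\phi|^2\,d\mu_{s,t}^N=\big(e^{\frac s2\Delta}e^{-\frac t2L}|\phi|^2\big)(I)=\int_{\U_N}|e^{-\frac t2\Delta}\phi|^2\,d\rho_s^N,
\]
as required.

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, {\em Comm. Pure Appl. Math.} 14 (1961), 187--214.

\bibitem{BianeBM} P. Biane, Free Brownian motion, free stochastic calculus and random matrices, in {\em Free Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 1--19.

\bibitem{BianeSB} P. Biane, Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems, {\em J. Funct. Anal.} 144 (1997), 232--286.

\bibitem{BEM} A. Brini, B. Eynard, and M. Mari\~no, Torus knots and mirror symmetry, arXiv:1105.2012.

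\bibitem{Cebron} G. C\'ebron, Free convolution operators and free Hall transform, {\em J. Funct. Anal.} 265 (2013), 2645--2708; arXiv:1304.1713.

\bibitem{Chan} A. Z. Chan, The Segal--Bargmann transform on classical matrix Lie groups, arXiv:1809.08465.

\bibitem{DemniHmidi} N. Demni and T. Hmidi, Spectral distribution of the free unitary Brownian motion: another approach, arXiv:1103.4693.

\bibitem{DH} B. K. Driver and B. C. Hall, Yang--Mills theory and the Segal--Bargmann transform, {\em Comm. Math. Phys.} 201 (1999), 249--290.

\bibitem{DHK} B. K. Driver, B. C. Hall, and T. Kemp, The large-$N$ limit of the Segal--Bargmann transform on $\U_N$, {\em J. Funct. Anal.} 265 (2013), 2585--2644; arXiv:1305.2406.

\bibitem{DHKcomplex} B. K. Driver, B. C. Hall, and T. Kemp, The complex-time Segal--Bargmann transform, {\em J. Funct. Anal.} 278 (2020), 108303.

\bibitem{FKLZ} P. J. Forrester, M. Kieburg, S.-H. Li, and J. Zhang, Dip-ramp-plateau for Dyson Brownian motion from the identity on $U(N)$, arXiv:2206.14950.

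\bibitem{GJV} I. P. Goulden, D. M. Jackson, and R. Vakil, Towards the geometry of double Hurwitz numbers, {\em Adv. Math.} 198 (2005), 43--92.

\bibitem{Hall1994} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, {\em J. Funct. Anal.} 122 (1994), 103--151.

\bibitem{HallSurvey} B. C. Hall, The Segal--Bargmann transform for unitary groups in the large-$N$ limit, arXiv:1308.0615.

\bibitem{Ho} C.-W. Ho, The two-parameter free unitary Segal--Bargmann transform and its Biane--Gross--Malliavin identification, arXiv:1601.03182.

\bibitem{Levy} T. L\'evy, Schur--Weyl duality and the heat kernel measure on the unitary group, {\em Adv. Math.} 218 (2008), 537--575.

\bibitem{LevyMaida} T. L\'evy and M. Ma\"{\i}da, Central limit theorem for the heat kernel measure on the unitary group, arXiv:0905.3282.

\bibitem{Rains} E. M. Rains, Combinatorial properties of Brownian motion on the compact classical groups, {\em J. Theoret. Probab.} 10 (1997), 659--679.

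\bibitem{Segal} I. E. Segal, {\em Mathematical Problems of Relativistic Physics}, Amer. Math. Soc., 1963.

\bibitem{Sengupta} A. N. Sengupta, Traces in two-dimensional QCD: the large-$N$ limit, in {\em Traces in Number Theory, Geometry and Quantum Fields}, Vieweg, 2008, 193--212.

\end{thebibliography}

\end{document}
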